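\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{maindefinition*}{Main Definition}
\numberwithin{equation}{section}

\newcommand{\pos}{\Diamond}
\newcommand{\nec}{\Box}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Lfo}{\mathcal L}
\newcommand{\Lmod}{\Diamond\mathcal L}
\newcommand{\SFour}{\ensuremath{\mathrm{S4}}}
\newcommand{\SFive}{\ensuremath{\mathrm{S5}}}
\newcommand{\PA}{\ensuremath{\mathrm{PA}}}
\newcommand{\ZFC}{\ensuremath{\mathrm{ZFC}}}
\newcommand{\Echo}{\ensuremath{\mathrm{Echo}}}
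\newcommand{\Mend}{\mathrm{Mod}^{\mathrm{end}}(T)}
\newcommand{\Memb}{\mathrm{Mod}^{\mathrm{emb}}(T)}
\newcommand{\cat}{{}^\frown}
\newcommand{\mainref}[1]{\textsuperscript{\normalfont\tiny\ref{#1}}}

\title{The Modal Theory of a Model of Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I determine which modal logics arise as the sentential validities of a model of arithmetic under end-extensions or arbitrary extensions, or of a countable model of set theory under end-extensions or top-extensions. Only S4 and S5 do. When substitution is restricted to first-order sentences, models of arithmetic realize infinitely many further theories, none closed under substitution, and I compute the least and the greatest of them.
\end{abstract}

\maketitle

Arithmetic potentialism treats a model of arithmetic as one stage of a universe that may continue to grow. A statement is possible at the model if it holds in some extension, and necessary if it holds in all of them. Hamkins \cite{Ham} proved that, with parameters allowed, the propositional modal principles valid at any model are exactly those of \SFour. For sentences, he proved that the validities lie between \SFour\ and \SFive\ and that both bounds are attained. This leaves open which theories occur in between, and in particular whether some model has exactly S4.2 or S4.3, the logics of convergent and of linear growth. The corresponding results for models of set theory \cite{HWoodin,HWilliams} leave the same gap.

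\begin{maintheorem*}
Consider the models of \PA\ under end-extensions or under arbitrary extensions\mainref{prop:arith-graded}, or the countable models of \ZFC\ under end-extensions or under top-extensions\mainref{thm:sets}.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item In each of these four categories, the validities of a world with respect to modal sentences are exactly \SFive\ if it satisfies the maximality principle, and exactly \SFour\ otherwise\mainref{thm:dichotomy}.

\item With respect to first-order sentences, the validities are \SFive\ precisely when the maximality principle holds, and \SFour\ precisely when some first-order sentence is an unpushed pure button. In every other case they are closed neither under substitution nor under necessitation\mainref{thm:first-order}. Consequently, no normal modal logic strictly between \SFour\ and \SFive\ ever occurs.

\item In both categories of models of arithmetic, this remaining case occurs and gives infinitely many different theories\mainref{thm:existence}. Among them there are a least theory \Echo\ and a greatest theory $\Echo^+$, each determined by an explicit class of finite Kripke models\mainref{thm:bounds}.
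\end{enumerate}
\end{maintheorem*}

Thus a single sentence that is false but possibly necessary already lets a model imitate every finite frame. The classification is complete for modal sentences. For first-order sentences it is complete among the theories closed under substitution or under necessitation. I do not obtain a list of all the theories in part (3).

Here a \emph{modal sentence} is one built from first-order sentences by Boolean connectives and modal operators. Extensions need not be proper. The arithmetical results hold for every consistent computably axiomatized extension of \PA\ in the same language.

\medskip

Two steps of the method have parallels in Wo\l oszyn's modal theory of linear orders \cite{WolOrders}. Under embeddings, he reduces persistent sentences to numerical thresholds \cite[Section~6]{WolOrders}. Under end-extensions, he codes a finite frame into the tail above a definable anchor, with a residual value for tails that do not follow the code \cite[Section~9]{WolOrders}. His anchor is the top of a finite order. A model of arithmetic has no top, and in Hamkins's proof a parameter marks the present instead. I place the anchor in the future, at the moment when a threshold is crossed, and give residual labels to the worlds where it can no longer be crossed. Those worlds are described by a modal sentence, but not always by a first-order one. This accounts for the difference between parts (1) and (3).

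Buttons and labelings go back to the modal logic of forcing \cite{HL,HLL}, dials to set-theoretic potentialism \cite{HLinnebo}, and railyard labelings to \cite{Ham}. The general setting is modal model theory \cite{HW}, in the categorical form of \cite{WolSets}. The self-referential walks below use Solovay's method \cite{Solovay}, with descending fragments of the theory as in interpretability logic \cite{Berarducci} and in Woodin's universal algorithm \cite{Woodin,BE,Ham}. The two auxiliary fixed points are of a kind familiar from partial conservativity \cite{Guaspari,Lindstrom}.

\section{Modal semantics for sentences}

A \emph{Kripke category} has first-order structures as its \emph{worlds} and maps between them as its arrows. In this paper every arrow is an embedding, and I identify its source with its image. A world $N$ is \emph{above} $M$ if there is an arrow from $M$ to $N$, and $\Cone(M)$ is the class of these worlds. We have $M\models\pos\varphi$ when $\varphi$ holds at some world above $M$, and $\nec$ is the dual operator. Write $\Lfo$ for the set of first-order sentences and $\Lmod$ for the set of modal sentences.

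\begin{definition}[Validities]
For a set $\Gamma$ of sentences, $\Val(M,\Gamma)$ consists of the propositional modal formulas all of whose substitution instances from $\Gamma$ hold at $M$. The world $M$ satisfies the \emph{maximality principle} if $M\models\pos\nec\varphi\to\varphi$ for every $\varphi\in\Lfo$.
\end{definition}

Since identities are arrows and arrows compose,
\[
\SFour\subseteq\Val(M,\Lmod)\subseteq\Val(M,\Lfo).
\]
A sentence $\psi$ is \emph{persistent above $M$} if $M\models\nec(\psi\to\nec\psi)$. It is an \emph{unpushed pure button} at $M$ if, in addition, it is false at $M$ and $M\models\nec\pos\psi$. So a first-order unpushed pure button exists exactly when the formula
\[
\beta:=\bigl(\nec(p\to\nec p)\wedge\nec\pos p\bigr)\to p
\]
does not belong to $\Val(M,\Lfo)$.

A \emph{frame} is a finite preorder. A \emph{root} is a node below all nodes, a \emph{cluster} is a class of mutually accessible nodes, and a cluster is \emph{final} if no other cluster lies above it. Every formula outside \SFour\ fails at a root of some frame, and every formula outside \SFive\ fails in a frame consisting of one cluster \cite{CZ}.

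\begin{definition}[Labelings]
A \emph{labeling} of a frame $F$ above $M$ assigns a node $\ell(N)\in F$ to each $N\in\Cone(M)$, so that the labels of the worlds above $N$ are exactly the nodes $u\ge\ell(N)$.
\end{definition}

The following form of the labeling lemma \cite{HLL} is proved by induction on $\chi$. It requires only that the valuation be expressible, which may be so even when the individual labels are not.

\begin{lemma}[Labeling lemma]\label{lem:labeling}
Let $\ell$ be a labeling of $F$ above $M$ and let $V$ be a valuation on $F$. Suppose that for each variable $p$ there is a sentence $\psi_p$ which holds at $N\in\Cone(M)$ just in case $\ell(N)\in V(p)$. Then a propositional modal formula $\chi$ holds at $\ell(M)$ if and only if its instance under $p\mapsto\psi_p$ holds at $M$.
\end{lemma}

\section{Graded Kripke categories}

In the categories of interest, an impossibility is discovered at some time and at some level of strength. Discoveries at standard levels are correct, and the others may be spurious. The next definition records this feature.

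Suppose that the worlds are models of \PA, or else models of \ZFC. The \emph{times} of a world are its numbers in the first case and its ordinals in the second. An arrow is \emph{initial} if it is an end-extension, that is, if it puts no new element below an old number or, respectively, into an old set. The symbol $\infty$ exceeds all natural numbers of a world and does not count as standard.

\begin{maindefinition*}
A \emph{grading} is a function $r(t,\varphi)$, defined in all worlds by one formula without parameters, which sends a time and the code of a sentence to a natural number or to $\infty$, and which has the following properties.
\begin{enumerate}[label=\textup{(G\arabic*)},leftmargin=*]
\item The value $r(t,\varphi)$ is nonincreasing in $t$.
\item Initial arrows preserve the values of $r$.
\item For every world $M$ and every $\varphi\in\Lfo$, these are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
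\item $M\models\pos\varphi$;
\item some initial arrow leads from $M$ to a world satisfying $\varphi$;
\item there is no time $t$ of $M$ for which $r(t,\varphi)$ is standard.
\end{enumerate}
\end{enumerate}
A Kripke category is \emph{graded} if it has a grading.
\end{maindefinition*}

Fix a graded category for this section and the next. Let $\theta_k(\varphi)$ be the formula $\exists t\,(r(t,\varphi)\le k)$. When $k$ is standard and $\varphi\in\Lfo$, this is a sentence, which I call a \emph{threshold}. By (G3),
\begin{equation}\label{eq:impossible}
M\models\neg\pos\varphi
\quad\text{if and only if}\quad
M\models\theta_k(\varphi)\text{ for some standard }k.
\end{equation}
In particular, the threshold $\theta_k(\varphi)$ implies $\neg\varphi$. Also by (G3), a first-order sentence is necessary at $M$ as soon as it holds at the end of every initial arrow from $M$. Thresholds are therefore persistent above every world. Up to equivalence on a cone, they are the only persistent first-order sentences.

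\begin{lemma}[Threshold normal form]\label{lem:threshold}
If $\psi\in\Lfo$ is persistent above $M$, then for some standard $k$ the sentences $\psi$ and $\theta_k(\neg\psi)$ are equivalent throughout $\Cone(M)$.
\end{lemma}

\begin{proof}
By the diagonal lemma, choose a sentence $\lambda$ with
\[
\lambda\leftrightarrow\psi\wedge\forall j\,\bigl(\theta_j(\neg\psi)\to\theta_j(\lambda)\bigr).
\]
No world above $M$ satisfies $\lambda$. Such a world would satisfy $\nec\psi$, hence $\theta_j(\neg\psi)$ for some standard $j$, hence $\theta_j(\lambda)$, and hence $\neg\lambda$. By \eqref{eq:impossible} there is a standard $k$ such that $\theta_k(\lambda)$ holds at $M$, and so throughout the cone.

Let $N$ be above $M$ and satisfy $\psi$. Since $\lambda$ fails there, $N$ has a number $j$ with $\theta_j(\neg\psi)\wedge\neg\theta_j(\lambda)$. Necessarily $j<k$, and so $N\models\theta_k(\neg\psi)$. The converse implication holds in every world.
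\end{proof}

\section{Propositional modal validities in a graded category}

I first build a railyard that opens when a given threshold is crossed. Clause (3) is the essential one. However the threshold comes to be crossed, it can be crossed so as to arrive at any prescribed node.

\begin{lemma}[Anchored railyard]\label{lem:railyard}
Let $\sigma$ be a threshold or $\top$, and let $F$ be a frame with root $w_0$. There are sentences $\tau_v\in\Lfo$, for $v\in F$, such that in every world:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item the $\tau_v$ are mutually exclusive and their disjunction is equivalent to $\sigma$;
\item if $\tau_v$ holds, then $\tau_u$ is possible if and only if $v\le u$;
\item if $\sigma$ is false but possible, then every $\tau_u$ is possible.
\end{enumerate}
\end{lemma}

\begin{proof}
In a world satisfying $\sigma$, let the \emph{anchor} be the least time witnessing $\sigma$, or $0$ if $\sigma=\top$. We define a walk through $F$, which has a \emph{position} and a \emph{guard}. It begins with position $w_0$ and guard $\infty$.

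Suppose that the present position is $v$ and the present guard is $g$. The next move is made at the least time $t$, no earlier than the anchor and later than all previous moves, at which
\[
r(t,\tau_u)<g\quad\text{for some }u\ge v.
\]
Among these nodes the walk selects one for which $r(t,\tau_u)$ is least, breaking ties by a fixed enumeration of $F$. This $u$ becomes the position, and $r(t,\tau_u)$ becomes the guard. The guards decrease strictly, so the world regards the list of moves as finite, and there is a final position. Let $\tau_v$ assert that $\sigma$ holds and the final position is $v$. The simultaneous diagonal lemma provides such sentences, and (1) is immediate.

\emph{The final guard is never standard.} Otherwise the last move, say to $v$, was made at a time $t$ with $r(t,\tau_v)$ standard. Then $\tau_v$ would be both true and impossible.

For (2), suppose that $\tau_v$ holds at $M$ and that $v\le u$. If $\tau_u$ were impossible, then $r(t,\tau_u)$ would be standard for all sufficiently late $t$. It would be below the final guard, and the walk would move again. So $\tau_u$ is possible.

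Conversely, consider an initial arrow from $M$ to $N$. The anchor, and each move made in $M$, is determined by the values of $r$ at times of $M$. By (G2), the walk in $N$ begins with the walk in $M$, and so ends at a node $u\ge v$. Thus $\bigvee_{u\ge v}\tau_u$ is necessary at $M$.

For (3), suppose that $\sigma$ is false but possible at $M$, and take an initial arrow from $M$ to a world $N\models\sigma$. By (G2), the anchor of $N$ is later than every time of $M$. If some $\tau_u$ were impossible at $M$, then $r(t,\tau_u)$ would already be standard when $t$ is the anchor. Since $u\ge w_0$, the walk in $N$ would move at that time and acquire a standard guard. Its final guard would then be standard, a contradiction.
\end{proof}

When $\sigma=\top$ and the frame is a single cluster $E$, the lemma gives a \emph{dial}. This is a family of sentences $d_v$, for $v\in E$, such that in every world exactly one is true and all are possible. The values of a dial may be permuted freely.

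\begin{theorem}\label{thm:dichotomy}
Let $M$ be a world in a graded category. If $M$ satisfies the maximality principle, then
\[
\Val(M,\Lmod)=\Val(M,\Lfo)=\SFive.
\]
Otherwise, some threshold is false but possible at $M$, and $\Val(M,\Lmod)=\SFour$.
\end{theorem}

\begin{proof}
Dials label every single cluster above $M$, with any prescribed node as the label of $M$. Hence $\Val(M,\Lfo)\subseteq\SFive$ in all cases.

Suppose first that every threshold possible at $M$ is true at $M$. Then all worlds above $M$ satisfy the same thresholds. By \eqref{eq:impossible}, the truth value of $\pos\varphi$ is constant on the cone for each $\varphi\in\Lfo$. Replacing innermost modal subformulas by $\top$ or $\bot$, we obtain the same for every $\varphi\in\Lmod$. Thus $\pos\varphi\to\nec\pos\varphi$ holds throughout the cone, and $\SFive\subseteq\Val(M,\Lmod)$. In particular, the maximality principle holds.

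Suppose instead that a threshold $\sigma$ is false but possible at $M$. Then $M\models\pos\nec\sigma\wedge\neg\sigma$, and the maximality principle fails. Let $F$ be a frame with root $w_0$, and choose a final cluster $E$ of $F$. Take the sentences $\tau_v$ of Lemma~\ref{lem:railyard} and a dial $(d_v)_{v\in E}$. Define
\begin{equation}\label{eq:labels}
\ell(N)=
\begin{cases}
v&\text{if }N\models\tau_v,\\
w_0&\text{if }N\models\neg\sigma\wedge\pos\sigma,\\
v&\text{if }N\models\neg\pos\sigma\wedge d_v.
\end{cases}
\end{equation}
I shall speak of worlds of the first, second and third kind.

Above a world of the first kind there are only worlds of the first kind, and their labels are correct by clause (2) of the lemma. A world of the second kind has all labels above it, by clause (3). Above a world of the third kind there are only worlds of the third kind, and their labels are exactly the nodes of $E$.

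So $\ell$ is a labeling with $\ell(M)=w_0$, and each label is expressed by a modal sentence. Lemma~\ref{lem:labeling} now refutes at $M$ every formula outside \SFour.
\end{proof}

The same argument shows that in the second line of \eqref{eq:labels} we may use any nodes from the cluster of $w_0$, varying with $N$. This freedom will be used in Section~\ref{sec:failure}.

\begin{theorem}\label{thm:first-order}
Let $M$ be a world in a graded category.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\Val(M,\Lfo)=\SFive$ if and only if the maximality principle holds at $M$.
\item $\Val(M,\Lfo)=\SFour$ if and only if $\beta\notin\Val(M,\Lfo)$.
\item If $\Val(M,\Lfo)$ is closed under substitution or under necessitation, then it is \SFour\ or \SFive.
\end{enumerate}
\end{theorem}

\begin{proof}
Clause (1) follows from Theorem~\ref{thm:dichotomy}, since $\pos\nec p\to p$ belongs to \SFive.

For (2), note that $\beta$ fails on the two-element chain, so $\beta\notin\SFour$. Conversely, suppose that $M$ has a first-order unpushed pure button. By Lemma~\ref{lem:threshold} we may take it to be a threshold $\sigma$. There are then no worlds of the third kind above $M$, and the second kind is defined by $\neg\sigma$. All the labels in \eqref{eq:labels} are therefore first-order.

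For (3), an instance of $\chi$ by modal sentences is an instance by first-order sentences of some propositional substitution instance of $\chi$. So if $\Val(M,\Lfo)$ is closed under substitution, it equals $\Val(M,\Lmod)$, and Theorem~\ref{thm:dichotomy} applies.

Finally, suppose that the maximality principle fails, and let $\sigma$ be a threshold that is false but possible. Given $\chi\notin\SFour$, choose a frame refuting $\chi$ at its root $w_0$. By Lemma~\ref{lem:railyard}, some world above $M$ satisfies $\tau_{w_0}$, and the $\tau_v$ label the frame above that world. Hence $\nec\chi\notin\Val(M,\Lfo)$. Closure under necessitation thus forces $\Val(M,\Lfo)=\SFour$.
\end{proof}

\section{The modal theory of arithmetic and extensions}

Fix a consistent computably axiomatized extension $T$ of \PA\ in the language of arithmetic. Let $T_k$ consist of its first $k$ axioms in a primitive recursive enumeration. The categories $\Mend$ and $\Memb$ have the models of $T$ as worlds, and respectively the end-extensions and all embeddings as arrows. Write $\Sigma_1(M)$ and $\Pi_1(M)$ for the sets of $\Sigma_1$ and $\Pi_1$ sentences true in $M$.

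I use the following classical facts \cite{Kaye,Lindstrom}.
\begin{itemize}[leftmargin=*]
\item \emph{Reflection.} For each finite set $S$ of sentences provable in $T$ and each sentence $\varphi$, the theory $T$ proves that if $S\vdash\varphi$, then $\varphi$.
\item \emph{Persistence.} Embeddings between models of \PA\ preserve $\Sigma_1$ sentences, by the MRDP theorem.
\item \emph{Arithmetized completeness.} Suppose that $M\models\PA$ regards a coded set $S$ of sentences as consistent, and that the standard members of $S$ imply \PA. Then $M$ has an end-extension of the same cardinality satisfying the standard members of $S$.
\item \emph{Standard systems.} The subsets of $\omega$ coded in a nonstandard model $M$ are closed under joins and Turing reducibility, and they include $\Sigma_1(M)$ and $\Pi_1(M)$. An end-extension of $M$ codes the same sets.
\end{itemize}

The grading is the familiar characterization of possibility by consistency statements, used also in \cite{Ham}.

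\begin{proposition}\label{prop:arith-graded}
Both $\Mend$ and $\Memb$ are graded, with thresholds that are $\Sigma_1$ sentences.
\end{proposition}

\begin{proof}
Let $r(t,\varphi)$ be the least $k$ such that $\neg\varphi$ has a proof from $T_k$ with code at most $t$, or $\infty$ if there is no such $k$. This function is primitive recursive, which gives (G2), and (G1) is clear.

In (G3), clause (b) implies (a). If $r(t,\varphi)$ is standard in $M$, then by persistence and reflection $\varphi$ fails in every world above $M$. So (a) implies (c).

Assume (c), so that $M$ regards $T_k+\varphi$ as consistent for all standard $k$. If $M$ is standard, then $T+\varphi$ has a countable model, and this model end-extends $M$. Otherwise, overspill gives a nonstandard $k$ for which $M$ regards $T_k+\varphi$ as consistent, and arithmetized completeness gives (b).
\end{proof}

Theorems~\ref{thm:dichotomy} and~\ref{thm:first-order} therefore apply to every model of $T$ in both categories. By Lemma~\ref{lem:threshold}, the maximality principle holds at $M$ exactly when all worlds above $M$ have the same $\Sigma_1$ theory, as Hamkins showed.

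If the standard model satisfies $T$, then it has a first-order unpushed pure button. Indeed, apply Lemma~\ref{lem:railyard} to $\sigma=\top$ and the chain $0<1$. In the standard model the walk makes no move, since a move would produce a standard guard. So $\tau_1$ is such a button.

For countable models under end-extensions, the dichotomy extends to sentences in which quantifiers and modal operators are nested arbitrarily.

\begin{corollary}
In the category of countable models of $T$ and end-extensions, the validities of $M$ with respect to all sentences of quantified modal arithmetic are \SFive\ if the maximality principle holds at $M$, and \SFour\ otherwise.
\end{corollary}

\begin{proof}
The same $r$ grades this category, so both upper bounds follow from Theorem~\ref{thm:dichotomy}. Suppose that the maximality principle holds at $M$. Then $M$ is nonstandard, and all worlds above it have the same $\Sigma_1$ theory and code the same sets. By Friedman's embedding theorem \cite[Chapter~12]{Kaye}, of two countable nonstandard models with these properties, each is isomorphic to an initial segment of the other. All worlds in the cone are thus mutually accessible, and \SFive\ is valid for all sentences.
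\end{proof}

The next section requires extensions that satisfy whole theories.

\begin{lemma}\label{lem:coded}
Work in either category, and let $M$ be nonstandard.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $N\in\Cone(M)$, and let $U\supseteq T\cup\Sigma_1(N)$ be a consistent theory. In the case of $\Mend$, assume that $U$ is coded in $M$. Then some world above $N$ satisfies $U$.
\item Two worlds of $\Cone(M)$ with the same $\Sigma_1$ theory agree on $\pos\varphi$ and $\nec\varphi$ for every $\varphi\in\Lmod$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) in $\Memb$, the theory $U$ contains the existential sentences true in $N$. It is therefore consistent with the diagram of $N$.

In $\Mend$, the theory $U$ is coded in $N$. Moreover, $N$ regards each standard finite part of $U$ as consistent. Otherwise $U$ would contain the $\Sigma_1$ sentence asserting the inconsistency of that part, and by reflection $U$ would be inconsistent. Now apply overspill and arithmetized completeness.

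For (2), fix finitely many first-order sentences. We show by induction on modal sentences $\varphi$ built from them that two worlds of the cone agree on $\varphi$ whenever they have the same $\Sigma_1$ theory and agree on the fixed sentences.

Only the modal step needs proof. Suppose that $\Sigma_1(N_0)=\Sigma_1(N_1)$ and that $N_0'\models\varphi$ is above $N_0$. Let $U$ consist of $T$, $\Sigma_1(N_0')$, $\Pi_1(N_0')$, and those of the fixed sentences and their negations that hold in $N_0'$. In the case of $\Mend$, this theory is coded in $M$. By (1), some $N_1'$ above $N_1$ satisfies $U$, and $N_1'\models\varphi$ by the induction hypothesis. This step used only that $\Sigma_1(N_0)=\Sigma_1(N_1)$, so it proves (2) as well.
\end{proof}

\section{The failure of the dichotomy for arithmetical sentences}\label{sec:failure}

Throughout this section we work in $\Mend$ or in $\Memb$. Call a world \emph{intermediate} if the maximality principle fails there but $\beta$ is valid for first-order substitutions. By Theorem~\ref{thm:first-order}, these are the worlds with
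\[
\SFour\subsetneq\Val(M,\Lfo)\subsetneq\SFive.
\]
I first bound their validities and then construct them.

\begin{definition}[Echoes]
Consider a Kripke model on a frame with a distinguished root $w_0$, for a finite set of variables. The \emph{color} of a node is the set of variables true there. The model \emph{echoes} if it has a final cluster $E$ all of whose colors occur in the cluster of $w_0$. It \emph{echoes strongly} if $E$ can be chosen so that, in addition, the color of $w_0$ occurs in $E$.

A formula belongs to \Echo\ if it holds at $w_0$ in every echoing model for its variables. It belongs to $\Echo^+$ if it holds at $w_0$ in every strongly echoing model for its variables.
\end{definition}

The following formulas will distinguish intermediate worlds. Put
\[
\gamma:=p\to\pos\nec\pos p,\qquad z_0:=\top,\qquad z_i:=\nec\neg(p_1\vee\dots\vee p_i).
\]
For $n\ge1$, let $\alpha_n$ be $H_n\to\neg q$, where $H_n$ is
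\[
\bigwedge_{i=1}^n\nec\bigl(z_{i-1}\wedge p_i\to\nec p_i\bigr)
\ \wedge\
\nec\bigl(q\to\neg(p_1\vee\dots\vee p_n)\wedge\neg z_n\bigr).
\]
For example, a failure of $\alpha_1$ consists of a persistent sentence $\psi$ and a true sentence which necessarily implies that $\psi$ is false but possible.

\begin{theorem}\label{thm:bounds}
If $M$ is intermediate, then
\[
\Echo\subseteq\Val(M,\Lfo)\subseteq\Echo^+.
\]
The first inclusion is an equality if $\alpha_1\notin\Val(M,\Lfo)$, and the second is an equality if $\gamma\in\Val(M,\Lfo)$.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} Take an echoing model with root $w_0$ and final cluster $E$ as in the definition. Choose a color-preserving map $h$ from $E$ to the cluster of $w_0$. We modify the second line of \eqref{eq:labels} so that the color of $\ell(N)$ is determined by first-order sentences. Lemma~\ref{lem:labeling} then transfers the truths at $w_0$ to $M$ by a first-order substitution.

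Suppose that the model echoes strongly. We may choose $h$ so that $h(e)=w_0$ for some $e\in E$, and permute the dial so that $M\models d_e$. Let $\sigma$ be any threshold that is false but possible at $M$. Give a world of the second kind the label $h(v)$ when it satisfies $d_v$. Then $\ell(M)=w_0$. Every world satisfying $\neg\sigma\wedge d_v$ receives the color of $v$, whether it is of the second or the third kind. The colors are thus first-order, and $\Val(M,\Lfo)\subseteq\Echo^+$.

Suppose now that the model merely echoes, but that $\alpha_1$ fails at $M$. By Lemma~\ref{lem:threshold}, there are a threshold $\sigma$ and a first-order sentence $\varphi$ such that
\[
M\models\varphi\wedge\nec(\varphi\to\neg\sigma\wedge\pos\sigma).
\]
Give a world of the second kind the label $w_0$ if it satisfies $\varphi$, and the label $h(v)$ if it satisfies $\neg\varphi\wedge d_v$. Worlds of the third kind above $M$ satisfy $\neg\varphi$. So worlds satisfying $\varphi$ receive the color of $w_0$, and those satisfying $\neg\sigma\wedge\neg\varphi\wedge d_v$ receive the color of $v$. Again the colors are first-order, and $\Val(M,\Lfo)\subseteq\Echo$.

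\emph{Lower bounds.} Suppose that $\chi$ holds at $M$ under a first-order substitution. We find an echoing model of $\chi$, and a strongly echoing one if $\gamma$ is valid. Since $\beta$ is valid, $M$ is nonstandard.

Take $\nec$ as the primitive modality. The \emph{type} of a world is the set of subformulas of $\chi$ true there under the substitution, and its \emph{color} is the set of variables in its type. Let $B(N)$ be the set of boxed formulas in the type of $N$. This set can only grow along arrows.

Let $C$ be the set of colors of those $N\in\Cone(M)$ with $B(N)=B(M)$. Let $\delta$ be a first-order sentence saying that the color is not in $C$. The theory
\[
T\cup\Sigma_1(M)\cup\Pi_1(M)\cup\{\delta\}
\]
is inconsistent. Otherwise, by Lemma~\ref{lem:coded}(1), it would hold in some $N$ above $M$. Then $B(N)=B(M)$ by Lemma~\ref{lem:coded}(2), contrary to $N\models\delta$. By compactness, there is a $\Sigma_1$ sentence $\rho$, false in $M$, such that $\delta\to\rho$ holds throughout $\Cone(M)$.

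Since $\beta$ is valid and $\rho$ is persistent, some $N$ above $M$ satisfies $\nec\neg\rho$. If $\gamma$ is valid, we choose $N$ more carefully. Let $\varphi$ be the conjunction of $\neg\rho$ with the sentence describing the color of $M$, and take $N\models\nec\pos\varphi$ above $M$. Persistence of $\rho$ again gives $N\models\nec\neg\rho$. In either case, passing to a world above $N$, we may assume that $B$ is constant on $\Cone(N)$.

Form a Kripke model whose nodes are the types of the worlds above $M$, ordered by inclusion of their boxed parts, with each node making its own variables true. The type of $M$ is a root, and the colors of its cluster are exactly those in $C$. Adjoin a new final cluster $E$, lying above the root cluster only, which consists of copies of the types of the worlds above $N$.

By induction, a subformula of $\chi$ holds at a node exactly when it belongs to that type. In the modal step, a boxed formula in a type belongs to all types above it. If $\nec\psi$ is missing from a type, then a world of that type has a world above it where $\psi$ fails, and this supplies a witnessing node. For a node of $E$, the witness can be taken in $E$.

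Thus $\chi$ holds at the root. All colors of $E$ lie in $C$, because $\delta$ fails throughout $\Cone(N)$. If $\gamma$ is valid, then $N\models\pos\varphi$, so the color of $M$ occurs in $E$.
\end{proof}

To construct intermediate worlds, I use a second walk. Its position has several coordinates, and a coordinate is fixed for good once it and all earlier coordinates are standard.

\begin{lemma}\label{lem:stem}
For each $n\ge1$ there is a definable tuple $a=(a_1,\dots,a_n)$, with entries that are numbers or $\infty$, having the following properties. Call the longest initial segment of $a$ consisting of standard numbers the \emph{stem} of the world.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item In a world with stem $s$, it is necessary that $a$ begins with $s$.
\item In a world with stem $s$, the sentence $a=b$ is possible for every $b\in\omega^n$ extending $s$.
\item For every $b\in\omega^n$, the theory $T+(a=b)$ is consistent.
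\end{enumerate}
\end{lemma}

\begin{proof}
By the diagonal lemma, the walk may refer to the sentences $\pi(b)$ asserting that its final position is $b$, where $b$ is written with numerals. It begins with position $(\infty,\dots,\infty)$ and guard $\infty$. The \emph{cost} of a tuple of numbers $b$ at time $t$ is
\[
\max\{r(t,\pi(b)),b_1,\dots,b_n\}.
\]
Only tuples mentioned in proofs with code at most $t$ have finite cost.

At time $t$, a tuple $b$ other than the present position $c$ is \emph{available} if its cost is less than the guard and is at most $c_i$, where $i$ is the first coordinate at which $b$ and $c$ differ. If some tuple is available, the walk moves to one of least cost, breaking ties lexicographically. That cost becomes the guard. Let $a$ be the final position.

The final guard is not standard. Otherwise $a$ would be a standard tuple, and $\pi(a)$ would be both true and impossible. Consequently, every move in every world has nonstandard cost.

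For (1), the walk in an end-extension continues the original walk. A move of nonstandard cost cannot have its first change at a coordinate holding a standard value. So the stem is retained along initial arrows, which suffices.

For (2), we may assume that $s$ has length less than $n$. Then $b$ and $a$ first differ at a coordinate where $a$ is not standard. If $\pi(b)$ were impossible, then $b$ would eventually have standard cost and be available. The walk would move again, a contradiction.

For (3), suppose that $T$ refutes $\pi(b)$. In any model of $T$, the walk would then make some move at a standard time, and hence at standard cost. We have seen that this cannot happen.
\end{proof}

\begin{theorem}\label{thm:existence}
There are intermediate worlds $M_\infty$ and $M_n$, for $n\ge1$, with the following properties for first-order substitutions.
\begin{enumerate}[label=\textup{(\arabic*)}]
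\item At $M_n$, the formula $\alpha_n$ is not valid, but $\alpha_m$ is valid whenever $1\le m<n$.
\item At $M_\infty$, the formula $\gamma$ is valid.
\end{enumerate}
Consequently, the theories $\Val(M_n,\Lfo)$ are pairwise distinct, and
\[
\Val(M_1,\Lfo)=\Echo,\qquad\Val(M_\infty,\Lfo)=\Echo^+.
\]
\end{theorem}

\begin{proof}
Fix $n$ and the tuple $a$ of Lemma~\ref{lem:stem}. For $s\in\omega^{\le n}$, let $U_s$ be the theory saying that the world is a model of $T$ with stem $s$. Its axioms are $T$, the sentence that $a$ begins with $s$, and, when $|s|<n$, the sentences $a_{|s|+1}>i$ for $i\in\omega$.

\emph{The $\Sigma_1$ theories.} The theory $U_\varnothing$ is consistent, by Lemma~\ref{lem:stem}(3) and compactness. Let $P_\varnothing$ be a maximal set of $\Sigma_1$ sentences consistent with it. Given $P_s$ with $|s|<n$, each theory $U_{s\cat j}\cup P_s$ is consistent, by Lemma~\ref{lem:stem}(2) and compactness. Extend $P_s$ to a maximal set $P_{s\cat j}$ of $\Sigma_1$ sentences consistent with $U_{s\cat j}$. Every model of $U_s\cup P_s$ has $\Sigma_1$ theory exactly $P_s$.

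These sets have the following property.
\begin{enumerate}[label=$(\ast)$,leftmargin=*]
\item Let $|s|<n$, and let $\rho\notin P_s$ be a $\Sigma_1$ sentence. For all sufficiently large $j$, every world that satisfies $P_s$ and whose stem extends $s\cat j$ satisfies $\nec\neg\rho$.
\end{enumerate}
Indeed, by maximality and compactness, there is $i$ such that $\neg\rho$ follows from $T\cup P_s$ together with the assertions that $a$ begins with $s$ and that $a_{|s|+1}>i$. For $j>i$, all these hypotheses are necessary in the worlds described.

It follows that every model $M$ of $U_\varnothing\cup P_\varnothing$ is intermediate. The sentence $a_1=0$ is false but possibly necessary at $M$, so the maximality principle fails. A first-order sentence that is false at $M$ and persistent above it is equivalent on the cone to a $\Sigma_1$ sentence $\rho\notin P_\varnothing$, by Lemma~\ref{lem:threshold}. By $(\ast)$ and Lemma~\ref{lem:stem}(2), we have $M\models\pos\nec\neg\rho$. So $\beta$ is valid.

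\emph{The complete theories.} Fix a nonprincipal ultrafilter on the positive integers. The \emph{limit} of complete theories $X_1,X_2,\dots$ is the set of sentences belonging to $X_j$ for almost all $j$. It is complete and consistent. If each $X_j$ contains $U_{s\cat j}\cup P_{s\cat j}$, then the limit contains $U_s\cup P_s$.

Choose a sentence $\lambda$ with
\[
\lambda\leftrightarrow\bigl(a_n\neq\infty\to\theta_{a_n}(\lambda)\bigr).
\]
If $\lambda$ holds in a world, then $a_n$ is not standard there, since a threshold $\theta_k(\lambda)$ implies $\neg\lambda$. Conversely, if $a_n$ is not standard, then $\lambda$ is possible. For otherwise $\theta_k(\lambda)$ would hold for a standard $k$, and this would make $\lambda$ true.

When $|s|=n-1$, a model of $U_s\cup P_s$ therefore has an extension satisfying $\lambda$, and this extension still satisfies $U_s\cup P_s$. For such $s$ with positive entries, let $X_s$ be a completion of $U_s\cup P_s\cup\{\lambda\}$. For shorter $s$ with positive entries, let $X_s$ be the limit of the theories $X_{s\cat j}$. Each $X_s$ contains the sentence
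\[
\varphi:=\lambda\wedge a_1\ne0\wedge\dots\wedge a_n\neq0.
\]
By compactness, there is a nonstandard model $M_n$ of $X_\varnothing$ in which all the $X_s$ are coded. It is intermediate by the preceding discussion.

\emph{Failure of $\alpha_n$.} Substitute $a_i=0$ for $p_i$ and $\varphi$ for $q$. By Lemma~\ref{lem:stem}(2), a world satisfying $z_i$ has a stem of length at least $i$. So a world satisfying $z_{i-1}\wedge p_i$ has the entry $a_i=0$ in its stem, and satisfies $\nec p_i$. In a world satisfying $\varphi$, all the $p_i$ are false. The stem there has length less than $n$, so $z_n$ is false too. Thus $H_n\wedge q$ holds at $M_n$.

\emph{Validity of $\alpha_m$ for $m<n$.} Suppose that $H_m\wedge q$ holds at $M_n$ when the first-order sentences $\psi_i$ and $\varphi'$ replace $p_i$ and $q$. We construct worlds $N_0,\dots,N_m$, each above the previous one, such that
\[
N_i\models X_{s_i}\cup\{\varphi',z_i\}
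\quad\text{for some $s_i$ of length $i$.}
\]
Begin with $N_0=M_n$.

Given $N_{i-1}$, write $s=s_{i-1}$. By $H_m$, the sentence $\psi_i$ is false at $N_{i-1}$ and persistent above it. It is therefore equivalent on that cone to a $\Sigma_1$ sentence $\rho\notin P_s$. Since $|s|<n-1$, the theory $X_s$ is a limit, and so $\varphi'\in X_{s\cat j}$ for arbitrarily large $j$. Choose such a $j$ large enough for $(\ast)$. Lemma~\ref{lem:coded}(1) gives a world $N_i\models X_{s\cat j}$ above $N_{i-1}$. It satisfies $\nec\neg\rho$, and hence $z_i$.

At the end $N_m\models\varphi'\wedge z_m$, which contradicts the last conjunct of $H_m$. This proves (1).

\emph{The world $M_\infty$.} Take $n=1$. For $j\ge1$, let $Y_j$ be a completion of $U_{\langle j\rangle}\cup P_{\langle j\rangle}$. Every extension of a model of $Y_j$ again satisfies $U_{\langle j\rangle}\cup P_{\langle j\rangle}$, and so has the same $\Sigma_1$ theory. The models of $Y_j$ therefore validate \SFive.

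Let $M_\infty$ be a nonstandard model of the limit of the $Y_j$ in which every $Y_j$ is coded. It satisfies $U_\varnothing\cup P_\varnothing$, so it is intermediate. Any sentence $\psi$ true in $M_\infty$ belongs to some $Y_j$. By Lemma~\ref{lem:coded}(1), a world above $M_\infty$ satisfies $Y_j$, and hence satisfies $\nec\pos\psi$. This proves (2).

The two displayed equalities follow from Theorem~\ref{thm:bounds}.
\end{proof}

\section{The modal theory of set theory and extensions}

It remains to treat the two categories of countable models of \ZFC. In the first, the arrows are the end-extensions. In the second, they are the \emph{top-extensions}, that is, the end-extensions in which every new set has rank above all the old ordinals.

Neither kind of arrow changes the natural numbers. The $\omega$-standard and $\omega$-nonstandard worlds can therefore be considered separately. The gradings for the latter are drawn from the arguments of \cite{HWoodin,HWilliams}. Write $\ZFC_k$ for the first $k$ axioms of \ZFC.

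\begin{proposition}\label{prop:sets-graded}
The countable $\omega$-nonstandard models of \ZFC\ form a graded category under top-extensions, and also under end-extensions.
\end{proposition}

\begin{proof}
All arrows are initial, so clauses (a) and (b) of (G3) coincide. By the Keisler--Morley theorem \cite{KM}, every countable $M\models\ZFC$ has a countable proper elementary top-extension $M^+$. Fix one, together with a limit ordinal $\xi$ of $M^+$ above all the ordinals of $M$.

For top-extensions, let $r(t,\varphi)$ be the least $k$ such that, for some $\eta\le t$, no model of $\ZFC_k+\varphi$ has a copy of $V_\eta$ as one of its rank-initial segments. Condition (G1) is clear. By the L\"owenheim--Skolem theorem, it is enough to consider models belonging to $V_{\eta+\omega+\omega}$, and this gives (G2).

Suppose that a top-extension $N$ of $M$ satisfies $\varphi$. For each standard $k$, the reflection theorem in $N$ gives arbitrarily tall rank-initial segments satisfying $\ZFC_k+\varphi$. So no value $r(t,\varphi)$ is standard in $N$, and hence none is standard in $M$.

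Conversely, suppose that no value $r(t,\varphi)$ is standard in $M$. By overspill, there is a nonstandard $k$ such that, according to $M$, every $V_\eta$ is a rank-initial segment of a model of $\ZFC_k+\varphi$. Apply this statement in $M^+$ to $V_\xi$. Viewed externally, the resulting structure is a countable model of $\ZFC+\varphi$ that top-extends $M$.

For end-extensions, let $\nu(k,\varphi)$ say that some countable transitive set is not end-extended by any countable model of $\ZFC_k+\varphi$. This is a $\Sigma^1_2$ assertion, uniformly in $k$ and $\varphi$. By Shoenfield absoluteness and the $\Sigma_1$ form of $\Sigma^1_2$ assertions \cite[Chapter~25]{Jech}, there is a $\Delta_0$ formula $\delta$ for which \ZFC\ proves
\[
\nu(k,\varphi)\leftrightarrow\exists z\,\delta(z,k,\varphi)\leftrightarrow\exists z\in L\ \delta(z,k,\varphi).
\]
Let $r(t,\varphi)$ be the least $k$ having a witness $z\in L_t$. Condition (G1) is clear, and (G2) holds because end-extensions preserve the levels of $L$.

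Suppose that an end-extension $N$ of $M$ satisfies $\varphi$. By reflection and L\"owenheim--Skolem, $N\models\neg\nu(k,\varphi)$ for each standard $k$. Since $\nu$ is $\Sigma_1$, the same holds in $M$, and no value $r(t,\varphi)$ is standard.

Conversely, if no value is standard, then overspill gives $M\models\neg\nu(k,\varphi)$ for some nonstandard $k$. By elementarity and Shoenfield absoluteness, this remains true in a forcing extension of $M^+$ in which $V_\xi^{M^+}$ is countable. There $V_\xi^{M^+}$ is end-extended by a model of $\ZFC_k+\varphi$. Externally, this is a countable model of $\ZFC+\varphi$ that end-extends $M$.
\end{proof}

For the $\omega$-standard worlds I use the universal finite sequence theorem, due to Hamkins and Woodin \cite{HWoodin} for top-extensions and to Hamkins and Williams \cite{HWilliams} for end-extensions. In either category, it provides a definition without parameters of a provably finite sequence with two properties. Along every arrow, the sequence of the source is an initial segment of the sequence of the target. Moreover, every finite sequence in a world $M$ that extends the sequence of $M$ is the sequence of some world above $M$.

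\begin{theorem}\label{thm:sets}
The conclusions of Theorem~\ref{thm:dichotomy} about validities, and those of Theorem~\ref{thm:first-order}, hold for every countable model of \ZFC, both under top-extensions and under end-extensions.
\end{theorem}

\begin{proof}
For $\omega$-nonstandard worlds, apply Proposition~\ref{prop:sets-graded}.

For an $\omega$-standard world $M$, the railyard argument of \cite{HWoodin,HWilliams} needs no parameter, as I now recall. The universal sequence of $M$ has some standard length $n$. Let $F$ be a frame with root $w_0$, whose nodes are natural numbers. In a world above $M$, start at $w_0$ and read the terms of the sequence after the first $n$. Move to a term if it is a node above the present position, and ignore it otherwise.

By the two properties of the sequence, the final position is a labeling of $F$ above $M$. It is expressed by first-order sentences and gives $M$ the label $w_0$. Hence
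\[
\Val(M,\Lmod)=\Val(M,\Lfo)=\SFour.
\]
In particular, neither $\beta$ nor $\pos\nec p\to p$ is valid at $M$, and all the stated conclusions hold.
\end{proof}

\begin{thebibliography}{HLL15}

\bibitem[Ber90]{Berarducci}
A. Berarducci, \emph{The interpretability logic of Peano arithmetic}, J. Symbolic Logic \textbf{55} (1990), 1059--1089.

\bibitem[BE17]{BE}
R. Blanck and A. Enayat, \emph{Marginalia on a theorem of Woodin}, J. Symbolic Logic \textbf{82} (2017), 359--374.

\bibitem[CZ97]{CZ}
A. Chagrov and M. Zakharyaschev, \emph{Modal Logic}, Oxford University Press, 1997.

\bibitem[Gua79]{Guaspari}
D. Guaspari, \emph{Partially conservative extensions of arithmetic}, Trans. Amer. Math. Soc. \textbf{254} (1979), 47--68.

\bibitem[Ham18]{Ham}
J. D. Hamkins, \emph{The modal logic of arithmetic potentialism and the universal algorithm}, arXiv:1801.04599.

\bibitem[HLL15]{HLL}
J. D. Hamkins, G. Leibman, and B. L\"owe, \emph{Structural connections between a forcing class and its modal logic}, Israel J. Math. \textbf{207} (2015), 617--651.

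\bibitem[HLi22]{HLinnebo}
J. D. Hamkins and \O. Linnebo, \emph{The modal logic of set-theoretic potentialism and the potentialist maximality principles}, Rev. Symb. Log. \textbf{15} (2022), 1--35.

\bibitem[HL08]{HL}
J. D. Hamkins and B. L\"owe, \emph{The modal logic of forcing}, Trans. Amer. Math. Soc. \textbf{360} (2008), 1793--1817.

\bibitem[HWi22]{HWilliams}
J. D. Hamkins and K. J. Williams, \emph{The $\Sigma_1$-definable universal finite sequence}, J. Symbolic Logic \textbf{87} (2022), 783--801.

\bibitem[HW24]{HW}
J. D. Hamkins and W. A. Wo\l oszyn, \emph{Modal model theory}, Notre Dame J. Form. Log. \textbf{65} (2024), 1--37.

\bibitem[HWo17]{HWoodin}
J. D. Hamkins and W. H. Woodin, \emph{The universal finite set}, arXiv:1711.07952.

\bibitem[Jec03]{Jech}
T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem[Kay91]{Kaye}
R. Kaye, \emph{Models of Peano Arithmetic}, Oxford University Press, 1991.

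\bibitem[KM68]{KM}
H. J. Keisler and M. Morley, \emph{Elementary extensions of models of set theory}, Israel J. Math. \textbf{6} (1968), 49--65.

\bibitem[Lin03]{Lindstrom}
P. Lindstr\"om, \emph{Aspects of Incompleteness}, second edition, Lecture Notes in Logic 10, Association for Symbolic Logic, 2003.

\bibitem[Sol76]{Solovay}
R. M. Solovay, \emph{Provability interpretations of modal logic}, Israel J. Math. \textbf{25} (1976), 287--304.

\bibitem[Wo\l26a]{WolOrders}
W. A. Wo\l oszyn, \emph{The modal theory of linear orders}, arXiv:2605.14182.

\bibitem[Wo\l26b]{WolSets}
W. A. Wo\l oszyn, \emph{The modal theory of the category of sets}, arXiv:2603.25550.

\bibitem[Woo11]{Woodin}
W. H. Woodin, \emph{A potential subtlety concerning the distinction between determinism and nondeterminism}, in: Infinity: New Research Frontiers, Cambridge University Press, 2011, 119--129.

\end{thebibliography}

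\end{document}
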